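\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\mathsf{Re}\,}
\newcommand{\R}{\mathbb R}
\newcommand{\ha}{\hat\alpha}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fm}{\mathfrak m}

\title[Magnetic Dirichlet-to-Neumann eigenvalues]{Two-term asymptotics for the magnetic Dirichlet-to-Neumann eigenvalues with general fields}
\author{Claude}
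\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenvalues of the magnetic Dirichlet-to-Neumann operator of a smooth bounded domain when the intensity $b$ of the field is large. The field is smooth and does not vanish on the boundary; nothing else is assumed. In dimension three, where Helffer, Kachmar and Nicoleau found the leading term $E_0b^{1/2}$, we obtain the second term $E_1b^{1/6}$, with an explicit $E_1$. For a constant field the remainder is bounded. In dimension two, we extend their two-term formula from constant to variable fields and find its optimal remainder. In every dimension $n\geq3$, the optimal remainder after the leading term is $\cO(b^{1/6})$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The magnetic Dirichlet-to-Neumann operator}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary $\Sigma$ and outward unit normal $\nu$. Let $A$ be a real $1$-form, smooth on $\overline\Omega$. We write $B=dA$, $|B|^2=\sum_{j<k}B_{jk}^2$, and
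\[
Q(u)=\int_\Omega|(-i\nabla-bA)u|^2dx\qquad(b>0).
\]
The Dirichlet-to-Neumann (D-to-N) operator $\Lambda_{bA}$ is the self-adjoint operator in $L^2(\Sigma)$ with quadratic form $\phi\mapsto\min\{Q(u):u|_\Sigma=\phi\}$. The minimizer is called the magnetic harmonic extension of $\phi$. We denote the eigenvalues of $\Lambda_{bA}$ by $\lambda_1(b)\le\lambda_2(b)\le\dots$. Throughout the paper $j\geq1$ is fixed, $b\to+\infty$, and
\begin{equation}\label{eq:ass}
B(x)\neq0\quad\text{for all }x\in\Sigma .
\end{equation}
The field may vanish in an arbitrary way inside $\Omega$.

For $x\in\Sigma$, replace $\Omega$ by its tangent half-space at $x$, $B$ by the constant field $B(x)$, and $b$ by $1$. Let $e(x)$ be the infimum of the resulting form $Q$ over the functions with normalized trace, and put
\[
E_0=\inf_\Sigma e,\qquad \cM=\{x\in\Sigma:e(x)=E_0\}.
\]
For $n=2$, Helffer and Nicoleau \cite{HN} showed that $e=\ha|B|^{1/2}$, with $\ha\approx0.5409$. By \cite[Proposition~2.1 and its proof]{HKN}, there is a positive Schwartz function $f$ on $[0,\infty)$ such that
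\begin{equation}\label{eq:f}
f''(\sigma)=(\sigma-\ha)^2f(\sigma),\qquad f(0)=1,\qquad f'(0)=-\ha .
\end{equation}
We will also need the constant $a=\int_0^\infty f^2d\sigma\approx0.686$.

Helffer, Kachmar and Nicoleau \cite{HKN} proved that $\lambda_1(b)\sim E_0b^{1/2}$ for $n=2,3$, under a hypothesis on the field inside $\Omega$. Shen \cite{Sh} then treated $C^{1,1}$ domains in all dimensions, and also fields vanishing to finite order. Under \eqref{eq:ass}, his estimate reads
$-Cb^{3/8}\le\lambda_1(b)-E_0b^{1/2}\le Cb^{1/4}$. We begin with the optimal form of this estimate for smooth domains.

\begin{theorem}\label{thm:nD}
In every dimension, $\lambda_j(b)=E_0b^{1/2}+\cO(b^{1/6})$. For each $n\ge3$ there are $\Omega$ and $A$ for which $\lambda_1(b)\geq E_0b^{1/2}+cb^{1/6}$ for some $c>0$ and all large $b$.
\end{theorem}

Our main purpose is to find the second term when $n=2$ and $n=3$.

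\subsection{Planar domains}
Let $s$ be the arc length and $\kappa$ the curvature of $\Sigma$, positive for a disk. When $B=1$ near $\Sigma$ and $B\neq0$ in $\overline\Omega$, Theorem~1.2 of \cite{HKN} gives
\begin{equation}\label{eq:HKN}
\lambda_j(b)=\ha b^{1/2}-\frac{1+\ha^2}3\max_\Sigma\kappa+o(1),
\end{equation}
and the proof yields the remainder $\cO(b^{-1/6})$. The authors expect an extension, involving $\partial_\nu B$, to fields which are constant only along $\Sigma$. We prove an extension to all fields satisfying \eqref{eq:ass}. Put
\begin{equation}\label{eq:V}
V=-\frac{1+\ha^2}{3}\Bigl(\kappa+\frac12\,\partial_\nu\log|B|\Bigr).
\end{equation}
To each pair $(x,k)$, where $x\in\cM$ and $k\ge1$ is an integer, we attach the level
\begin{equation}\label{eq:levels}
V(x)+\Bigl(k-\frac12\Bigr)\ha\,\sqrt{\partial_s^2\log|B|(x)}\,.
\end{equation}
Let $v_j$ be the infimum of the numbers $E$ such that at least $j$ pairs have level at most $E$.

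\begin{theorem}\label{thm:2D}
Let $n=2$.
\begin{enumerate}[\rm(i)]
\item We have $\lambda_j(b)=\ha\,(\min_\Sigma|B|)^{1/2}\,b^{1/2}+v_j+o(1)$.
\item If $|B|=1$ on $\Sigma$, then
\[
-Cb^{-1/2}\le\lambda_j(b)-\ha b^{1/2}-\min_\Sigma V\le Cb^{-1/4}.
\]
\item Suppose moreover that $V$ has a unique minimum point $s=0$, and that $V(s)-V(0)\sim c_0s^{2m}$ with $c_0>0$. If $\zeta_j$ is the $j$-th eigenvalue of $-\partial_s^2+s^{2m}$ on $\R$, then
\[
\lambda_j(b)=\ha b^{1/2}+V(0)+\bigl((\ha^mc_0)^{\frac1{m+1}}\zeta_j+o(1)\bigr)\,b^{-\frac m{2m+2}}.
\]
\end{enumerate}
\end{theorem}

So the optimal remainder in \eqref{eq:HKN} is $\cO(b^{-1/4})$. The case $B=1$, $m=1$ of (iii) is \cite[Theorem~5.2]{HKN}.

\subsection{Three dimensional case}
Here \cite[Theorem~1.6]{HKN} and \cite{Sh} give only the leading term, even for a constant field. Let $\vec H=\operatorname{curl}A$, and put
\[
\beta=\vec H\cdot\nu\ \text{ on }\Sigma,\qquad\Gamma=\{x\in\Sigma:\beta(x)=0\}.
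\]
The second term comes from the Montgomery operator with an additional linear potential. For $|\mu|\le1$, let
\[
\fm(\mu)=\inf_{\xi\in\R}\ \inf\operatorname{sp}\Bigl(-\frac{d^2}{dr^2}+\Bigl(\frac{r^2}2-\xi\Bigr)^2+\mu r\Bigr)\qquad\text{in }L^2(\R).
\]
The number $\fm(0)\approx0.57$ is Montgomery's constant.

We will see that $e$ is continuous, so that $\cM\neq\emptyset$. We will also see that at each $x\in\cM\cap\Gamma$ the differentials along $\Sigma$ satisfy
\begin{equation}\label{eq:mu}
d|B|=2\mu(x)\sqrt{a/\ha}\;d\beta\quad\text{for some }\mu(x)\in[-1,1].
\end{equation}
We take $\mu(x)=0$ if $d\beta(x)=0$. Let $\partial_\parallel$ and $\partial_\perp$ be the derivatives along the unit tangent vectors $\vec H/|B|$ and $\nu\times\vec H/|B|$, and define
\begin{equation}\label{eq:gamma}
\gamma(x)=\frac{\fm(\mu(x))}{|B(x)|^{1/2}}\,(\ha a)^{1/3}\Bigl(a\,(\partial_\parallel\beta(x))^2+\ha\,(\partial_\perp\beta(x))^2\Bigr)^{1/3}\qquad(x\in\cM\cap\Gamma).
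\end{equation}
For $x\in\cM\setminus\Gamma$ we set $\gamma(x)=0$. The following is our main result.

\begin{theorem}\label{thm:3D}
Let $n=3$ and $E_1=\inf_\cM\gamma$. For every smooth bounded domain and every smooth field satisfying \eqref{eq:ass},
\[
\lambda_j(b)=E_0\,b^{1/2}+E_1\,b^{1/6}+o(b^{1/6}).
\]
The remainder is $\cO(1)$ if $|B|$ is constant on $\Sigma$, and also if $\cM\cap\Gamma=\emptyset$.
\end{theorem}

The set $\Gamma$ is never empty, because $\int_\Sigma\beta=0$. By \cite[Proposition~6.1]{HKN}, we have $e\ge\ha|B|^{1/2}$, with equality exactly on $\Gamma$. Hence, if $|B|=1$ on $\Sigma$, then $E_0=\ha$, $\cM=\Gamma$ and $\mu=0$. For a constant field we have in addition $d\beta=\mathrm{II}(\vec H,\cdot)$ on $\Gamma$, where $\mathrm{II}$ is the second fundamental form.

\begin{corollary}\label{cor:const}
If $n=3$ and $\vec H$ is a constant unit vector, then
\[
\lambda_j(b)=\ha b^{1/2}+\fm(0)(\ha a)^{1/3}\min_\Gamma\Bigl(a\,\mathrm{II}(\vec H,\vec H)^2+\ha\,\mathrm{II}(\vec H,\nu\times\vec H)^2\Bigr)^{1/3}b^{1/6}+\cO(1).
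\]
\end{corollary}

\begin{remark}
For the spheroid with semi-axes $R,R,R^{-2}$, the last one parallel to $\vec H$, we get $E_1=\fm(0)(\ha a^2)^{1/3}R^{10/3}$. So for large $b$ the ball does not maximize $\lambda_1(b)$ at fixed volume, in contrast with the planar result \cite[Corollary~1.3]{HKN}.
\end{remark}

The remainder $\cO(1)$ in Corollary~\ref{cor:const} cannot be replaced by $o(1)$; see Subsection~\ref{sec:sharp}. We do not identify the second term when $n\ge4$.

\subsection{The magnetic Neumann Laplacian}
The Neumann problem is the natural point of comparison. In the plane, variable fields were studied by Raymond \cite{Ra1}. In dimension three, the counterpart of Corollary~\ref{cor:const} is a theorem of Helffer and Morame \cite{HM}, which was refined by H\'erau and Raymond \cite{HR}; helical fields are treated in \cite{HK}. These papers assume that $\beta$ vanishes exactly to first order on $\Gamma$. Fields of variable strength are considered in \cite{Ra2,AAHR}, also under genericity assumptions. We do not know of a Neumann result in the generality of Theorem~\ref{thm:3D}.

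Our proofs do not use these works, nor any pseudodifferential calculus. We write the energy, up to small terms, as a sum of squares. This adapts the cost function argument of Correggi and Rougerie \cite{CR}, which was used in a three dimensional half-space in \cite{FMP}. A corrector, as in homogenization theory, then reduces $\Lambda_{bA}$ to an anisotropic magnetic Schr\"odinger operator on $\Sigma$. For $n=3$ its field vanishes near $\Gamma$, as in \cite{Mo,PK}. Away from $\Gamma$ we average the half-space inequality over its base point, in the spirit of the sharp G\aa rding inequality, with an error that is controlled down to the scale $|\beta|\sim b^{-1/3}$. It is this last estimate that removes all genericity assumptions.

\subsection{Organization}
Section~\ref{sec:pre} deals with the model operators and the reduction to a collar. The bounds in Theorem~\ref{thm:nD} are obtained in Section~\ref{sec:nD}. The boundary operator is constructed in Section~\ref{sec:eff} and applied to planar domains in Section~\ref{sec:2D}. Sections~\ref{sec:3Dub} and~\ref{sec:3Dlb} contain the upper and lower bounds for Theorem~\ref{thm:3D}, followed by the examples showing optimality.

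\section{Preliminaries}\label{sec:pre}

We set $h=b^{-1/2}$ and take $h$ small. Positive constants $c,C$ may depend on $\Omega$, $A$ and $j$, but not on $h$. The symbol $\|\cdot\|$ denotes an $L^2$ norm.

\subsection{The half-axis}
Put $w=-f'/f$ and $p=w'$. By \eqref{eq:f},
\begin{equation}\label{eq:p}
p=w^2-(\sigma-\ha)^2,\qquad p(0)=0,\qquad(pf^2)'=-2(\sigma-\ha)f^2 .
\end{equation}

\begin{lemma}\label{lem:1D}
On $[0,\infty)$ we have $0\le p\le1-c(1+\sigma)^{-2}$ and $\max(\ha,\sigma-\ha)\le w\le\ha+\sigma$. Moreover,
\[
\int_0^\infty p^2f^2=a-\ha,\qquad I:=\int_0^\infty\sigma pf^2=\int_0^\infty\sigma^2(\sigma-\ha)f^2=\frac{1+\ha^2}6 .
\]
\end{lemma}

\begin{proof}
The function $pf^2=f'^2-(\sigma-\ha)^2f^2$ vanishes at $0$ and at infinity, and it first increases and then decreases. So $p>0$ for $\sigma>0$, which gives $w>\ha$ and $w>|\sigma-\ha|$ there. By \eqref{eq:p},
\[
(1-p(\sigma))f(\sigma)^2=2\int_\sigma^\infty\bigl(w(s)-s+\ha\bigr)f(s)^2ds>0 .
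\]
Hence $p<1$, $w\le\ha+\sigma$, $|p'|\le C(1+\sigma)$, and $w(s)-s+\ha\ge p(s)/(2s)$. If $p(\sigma)\ge1/2$, then $p\ge1/4$ and $f\ge f(\sigma)/2$ on $[\sigma,\sigma+c/(1+\sigma)]$. The last formula then gives $1-p(\sigma)\ge c(1+\sigma)^{-2}$.

Integrating by parts,
\[
\int p^2f^2=-\int w\,(pf^2)'=-\int(\sigma-\ha)(f^2)'=a-\ha .
\]
The last identity in \eqref{eq:p}, integrated against $1$, $\sigma$ and $\sigma^2$, gives $\int(\sigma-\ha)f^2=0$, then $\int pf^2=2m_2$ with $m_2=\int\sigma(\sigma-\ha)f^2=\int(\sigma-\ha)^2f^2$, and then the equality of the two integrals defining $I$. Finally, we integrate $(ff')'=pf^2+2(\sigma-\ha)^2f^2$ against $1$ and $\sigma$. This yields $\ha=4m_2$ and $\frac12=3I-2\ha m_2$.
\end{proof}

Since $w\ge\ha$, we have for every $k\geq0$
\begin{equation}\label{eq:tail}
\int_\sigma^\infty(1+s)^kf(s)^2ds\le C_k(1+\sigma)^kf(\sigma)^2 .
\end{equation}

\subsection{The Montgomery model}
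The infimum defining $\fm(0)$ is attained and positive \cite{Mo,He}.

\begin{lemma}\label{lem:Mont}
\begin{enumerate}[\rm(i)]
\item We have $\fm(\pm1)=0$, and $\fm(\mu)>0$ for $|\mu|<1$.
\item Let $G$ be a constant positive definite quadratic form on the covectors of $\R^2$. Let $\Pi_*=-id-A_*$, where $dA_*=\beta_*\,dY_1\wedge dY_2$ and $\beta_*$ is affine and non-constant. Then, for $|\mu|\le1$,
\[
\inf\operatorname{sp}\bigl(\Pi_*^*G\,\Pi_*+\mu\sqrt{\det G}\,\beta_*\bigr)=\fm(\mu)\bigl(\det G\cdot G(d\beta_*)\bigr)^{1/3}.
\]
For $\mu=0$, this value has a generalized eigenfunction whose modulus is a rapidly decreasing function of $\beta_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $W=r^2/2-\xi$, the quadratic form for $\mu=-1$ is $\|\varphi'+W\varphi\|^2\ge0$. Let $r_0=\sqrt{2\xi}$, and let $\chi$ be a cut-off equal to $1$ near $0$. The Rayleigh quotient of $\chi(r-r_0)\exp(-\int_{r_0}^rW)$ tends to $0$ as $\xi\to+\infty$, so $\fm(-1)=0$. As $\fm$ is even and concave, $\fm(\mu)\ge(1-|\mu|)\fm(0)$.

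(ii) In suitable affine coordinates $(r,s)$, $G$ is Euclidean and the field is $\sqrt{\det G}\,\beta_*=\delta r$, where $\delta^2=\det G\cdot G(d\beta_*)$. Up to a gauge transformation, the operator is $-\partial_r^2+(-i\partial_s-\delta r^2/2)^2+\mu\delta r$. A dilation and a Fourier transform in $s$ finish the proof.
\end{proof}

\subsection{Decay of the magnetic harmonic extension}
Choose $t_0>0$ so that $(y,t)\mapsto y-t\nu(y)$ parametrizes a collar $\Omega_0=\{t<t_0\}$, where $t=\operatorname{dist}(\cdot,\Sigma)$, and $B\ne0$ on $\overline{\Omega_0}$.

\begin{lemma}\label{lem:Agmon}
For all $u\in H^1(\Omega)$,
\begin{equation}\label{eq:L2}
b\int_{\Omega_0}|u|^2\le C\bigl(Q(u)+b^{1/2}\|u|_\Sigma\|^2\bigr).
\end{equation}
There is $\epsilon_0>0$ such that, if $u$ is magnetic harmonic,
\begin{equation}\label{eq:Agmon}
\int_{\Omega_0}e^{2\epsilon_0t/h}\bigl(b|u|^2+|(-i\nabla-bA)u|^2\bigr)\le C\bigl(Q(u)+b^{1/2}\|u|_\Sigma\|^2\bigr).
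\end{equation}
The same holds, with $t_0=\infty$ and uniformly in $x\in\Sigma$, for the half-space problems defining $e(x)$.
\end{lemma}

\begin{proof}
The commutator of two components of $-i\nabla-bA$ is $ibB_{jk}$. Apply it to $v\in C_c^\infty(\Omega)$ and take the scalar product with $B_{jk}v$. This gives $b\||B|v\|^2\le CQ(v)+CQ(v)^{1/2}\|v\|$. By the diamagnetic and Poincar\'e inequalities, $\|v\|^2\le CQ(v)$. Hence
\begin{equation}\label{eq:Dir}
b\int_{\Omega_0}|v|^2\le CQ(v)\qquad(v\in H^1_0(\Omega)).
\end{equation}
Integration of $\partial_t|u|$ along the normals gives $\int_{\{t<h\}}|u|^2\le Ch\|u|_\Sigma\|^2+Ch^2Q(u)$. Together with \eqref{eq:Dir} for $v=\min(1,t/h)u$, this proves \eqref{eq:L2}.

Let $u$ be magnetic harmonic and $\zeta=e^{\epsilon_0\min(t,t_0)/h}-1$. Testing the equation against $\zeta^2u$, we find
\[
Q(\zeta u)=\||\nabla\zeta|u\|^2\le2\epsilon_0^2b\int_{\Omega_0}(\zeta^2+1)|u|^2 .
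\]
For small $\epsilon_0$, \eqref{eq:Dir} now gives $Q(\zeta u)+b\int_{\Omega_0}|\zeta u|^2\le Cb\int_{\Omega_0}|u|^2$, and \eqref{eq:Agmon} follows from \eqref{eq:L2}.

For a constant field the term $Q(v)^{1/2}\|v\|$ is absent. So in the half-space $Q$ is coercive on functions with zero trace, harmonic extensions exist, and the constants above do not depend on $t_0$. We let $t_0\to\infty$.
\end{proof}

\subsection{Parallel coordinates}
After a gauge transformation, $A$ has no $dt$ component in $\Omega_0$, and
\[
A=A_0+tN+\tfrac12t^2N_1+\cO(t^3),
\]
where $A_0,N,N_1$ are $1$-forms on $\Sigma$. On $\Sigma$ we have $|B|^2=|N|^2+|dA_0|^2$. For $n=3$, $dA_0=\beta\,dS$ and $N$ is dual to $\pm\nu\times\vec H$.

Put $t=h\tau$ and $P=-ih\,d-h^{-1}A_0$, where $d$ acts in $y\in\Sigma$. For functions on $\Sigma\times\R_+$ we introduce
\[
q(u)=\iint\bigl(|\partial_\tau u|^2+|(P-\tau N)u|^2\bigr)dS\,d\tau,\qquad
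\|u\|_*^2=\iint e^{\epsilon_0\tau}\bigl(|u|^2+|\partial_\tau u|^2+|Pu|^2\bigr)dS\,d\tau .
\]
Let $\cV=\{u:\|u\|_*<\infty\}$. Smooth functions with bounded support are dense in $\cV$. \emph{The trace $u(\cdot,0)$ will always be denoted by $\phi$.}

We expand the metric and the potential in powers of $t$. For $u$ supported in the collar, this gives
\begin{equation}\label{eq:expand}
hQ(u)=q_h(u)+\cO(h^2\|u\|_*^2),\qquad q_h=q+hq_1 .
\end{equation}
Here $q_1$ is the integral of a Hermitian form in $(u,\partial_\tau u,Pu)$, whose coefficients are smooth in $y$, polynomial in $\tau$ and independent of $h$. In particular $|q_1(u)|\le C\|u\|_*^2$. For $n=2$ the Jacobian is $1-t\kappa$, so that $N_1=(\partial_t\log|B|-\kappa)N$ and
\begin{equation}\label{eq:q1}
q_1(u)=\iint\Bigl(-\kappa\tau|\partial_\tau u|^2+\kappa\tau|(P-\tau N)u|^2-\tau^2\,\Re\bigl(\bar u\,N_1\cdot(P-\tau N)u\bigr)\Bigr).
\end{equation}

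\begin{proposition}\label{prop:collar}
\begin{enumerate}[\rm(i)]
\item There is a linear map $\cV\ni u\mapsto u^\Omega\in H^1(\Omega)$, which preserves the trace, such that
\[
hQ(u^\Omega)\le q_h(u)+Ch^2\|u\|_*^2\le q(u)+C_0h\|u\|_*^2 .
\]
\item If $\|\phi\|=1$ and $h\langle\Lambda_{bA}\phi,\phi\rangle=\cO(1)$, then $\phi$ is the trace of some $u\in\cV$ with $\|u\|_*\le C$ and $q_h(u)\le h\langle\Lambda_{bA}\phi,\phi\rangle+Ch^2$.
\item For $u\in\cV$, we have $\|u\|^2\le C\bigl(q(u)+\|\phi\|^2+h\|u\|_*^2\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\chi(t)$ be a cut-off equal to $1$ near $0$ and supported in $t<t_0$. Multiplication by $\chi(h\tau)$ changes $q_h(u)$ and $\|u\|^2$ by $\cO(e^{-c/h}\|u\|_*^2)$. With $u^\Omega=\chi u$, we get (i) from \eqref{eq:expand}, and then (iii) from \eqref{eq:L2}. For (ii), multiply the harmonic extension of $\phi$ by $\chi$, and use \eqref{eq:Agmon} and \eqref{eq:expand}.
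\end{proof}

By (i) and the min-max principle, $h\lambda_j(b)\le E$ as soon as there are $j$ functions in $\cV$, with disjoint supports in $y$ and non-zero traces, which satisfy $q(u)+C_0h\|u\|_*^2\le E\|\phi\|^2$.

\subsection{Two localization formulas}
If $\sum\chi_k^2=1$ on $\Sigma$, then
\begin{equation}\label{eq:IMS}
q(u)=\sum_kq(\chi_ku)-h^2\sum_k\||d\chi_k|u\|^2 .
\end{equation}
All our partitions satisfy $h^2\sum|d\chi_k|^2\le C$, and therefore $\sum\|\chi_ku\|_*^2\le C\|u\|_*^2$.

In a chart, let $S=S_y$ be a real quadratic form on covectors, extended as a Hermitian form. If $\mathcal A$ is a real $1$-form and $\zeta\in C_c^\infty$ is real, an integration by parts gives
\begin{equation}\label{eq:cut}
\int S\bigl((-ihd-\mathcal A)(\zeta u)\bigr)dy=\int\zeta^2S\bigl((-ihd-\mathcal A)u\bigr)dy-h^2\int\zeta\operatorname{div}(S\,d\zeta)\,|u|^2dy .
\end{equation}

\section{Upper and lower bounds in any dimension}\label{sec:nD}

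\subsection{Freezing the coefficients}
We work in a chart of $\Sigma$, with $dS=\rho(y)dy$. We write $|\xi|_x$ for the norm of a covector computed with the metric at the point $x$. Let $\chi$ be real, even, smooth and supported in the unit ball, with $\|\chi\|=1$. For $h\le\ell\ll1$, put $\chi_x(y)=\ell^{-(n-1)/2}\chi((y-x)/\ell)$ and
\[
\cR_x(y)=A_0(y)-A_0(x)-\sum_k(y-x)_k\,\partial_kA_0(x)-\frac{\ell^2}2\sum_{k,l}\partial_k\partial_lA_0(x)\int Y_kY_l\,\chi(Y)^2dY .
\]
Then $\cR_x=\cO(\ell^2)$ on the support of $\chi_x$. Whether we integrate in $x$ or in $y$, Taylor's formula gives
\begin{equation}\label{eq:moments}
\int\chi_x(y)^2=1,\qquad\int\chi_x(y)^2(y-x)=0,\qquad\int\chi_x(y)^2\,\cR_x(y)=\cO(\ell^3).
\end{equation}
The operator $P_x=P+h^{-1}\cR_x$ has an affine potential, so it is defined on all of $\R^{n-1}$. After a dilation in $y$, the form
\[
q_x(u)=\iint\bigl(|\partial_\tau u|^2+|(P_x-\tau N(x))u|_x^2\bigr)dy\,d\tau
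\]
is the half-space form at $x$. Thus the infimum of $q_x(u)/\int|\phi|^2dy$ equals $e(x)$.

\subsection{Upper bound}
\begin{proposition}\label{prop:ub}
We have $h\lambda_j(b)\le E_0+Ch^{2/3}$. If $dA_0$ has constant coefficients in some chart around a point $x\in\Sigma$, then $h\lambda_j(b)\le e(x)+C_xh$.
\end{proposition}

\begin{proof}
Fix $x$, and choose $u_0$ with normalized trace and $q_x(u_0)\le e(x)+h$. We replace $u_0$ by the harmonic extension of its trace. By Lemma~\ref{lem:Agmon}, its norm $\|u_0\|_*$, built with $P_x$, is bounded uniformly in $x$ and $h$. For $Y\in\R^{n-1}$, let $u_Y=e^{i\varphi_Y(y)}u_0(y-Y,\tau)$ be the magnetic translate, so that $P_xu_Y=e^{i\varphi_Y}(P_xu_0)(y-Y,\tau)$. By \eqref{eq:cut} and Fubini's theorem,
\[
\int q(\chi_xu_Y)\,dY=\int\chi_x(y)^2\,F\bigl(y,h^{-1}\cR_x(y)\bigr)dy+\cO(h^2\ell^{-2}),
\]
where, $u_0$ being a function of $(y',\tau)$,
\[
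F(y,\xi)=\rho(y)\iint\bigl(|\partial_\tau u_0|^2+|(P_x-\xi-\tau N(y))u_0|_y^2\bigr)dy'd\tau .
\]
The derivatives of $F$ are bounded for bounded $\xi$. Take $\ell=h^{2/3}$, expand $F$ at $(x,0)$ and use \eqref{eq:moments}. We obtain
\[
\int q(\chi_xu_Y)\,dY=\rho(x)q_x(u_0)+\cO\bigl(\ell^2+h^2\ell^{-2}+h^{-1}\ell^3+h^{-2}\ell^4\bigr),
\]
and the error is $\cO(h^{2/3})$. In the same way, $\int\|\chi_xu_Y(\cdot,0)\|^2dY=\rho(x)+\cO(\ell^2)$ and $\int\|\chi_xu_Y\|_*^2dY\le C$. Hence, for some $Y$, the function $u=\chi_xu_Y$ satisfies
\[
q(u)+C_0h\|u\|_*^2<\bigl(e(x)+Ch^{2/3}\bigr)\|\phi\|^2 .
\]
We do this for $j$ functions $\chi$ supported in disjoint concentric annuli. The constants are uniform in $x$, which proves the first assertion.

In the second case, a local gauge transformation makes $A_0$ affine. Then $\cR_x=0$, the error is $\cO(\ell^2+h^2\ell^{-2})$, and we take $\ell=h^{1/2}$.
\end{proof}

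\subsection{Lower bound}
\begin{proposition}\label{prop:lb}
For $u\in\cV$, we have $q(u)\ge E_0\|\phi\|^2-Ch^{2/3}\|u\|_*^2$.
\end{proposition}

\begin{proof}
By \eqref{eq:IMS}, we may assume that $u$ is supported over a fixed compact part of a chart with $\rho=1$. Take $\ell=h^{2/3}$, and integrate $E_0\|\chi_x\phi\|^2\le q_x(\chi_xu)$ with respect to $x$. By \eqref{eq:cut},
\[
E_0\|\phi\|^2\le\iiint\chi_x(y)^2\bigl(|\partial_\tau u|^2+|(P+h^{-1}\cR_x-\tau N(x))u|_x^2\bigr)dx\,dy\,d\tau+Ch^2\ell^{-2}\|u\|^2 .
\]
For fixed $(y,\tau)$, expand the bracket in $(x,h^{-1}\cR_x)$ around $(y,0)$. By \eqref{eq:moments}, the triple integral is $q(u)+\cO(\ell^2+h^{-1}\ell^3+h^{-2}\ell^4)\|u\|_*^2$.
\end{proof}

Propositions~\ref{prop:ub}, \ref{prop:lb} and \ref{prop:collar}(ii) prove the first assertion of Theorem~\ref{thm:nD}.

\section{An effective operator on the boundary}\label{sec:eff}

From now on $n=2$ or $3$, and we put $\beta=0$ if $n=2$. On $\Sigma$ we introduce
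\[
\omega=|B|^{1/2},\qquad\eta=\omega^{-2}N,\qquad\Pi=P-\ha\omega\eta,\qquad X=\eta\cdot\Pi .
\]
Notice that $1-|\eta|^2=\beta^2/|B|^2$. To $u\in\cV$ we associate the function $v(y,\sigma)$ defined by
\begin{equation}\label{eq:uv}
u(y,\tau)=f(\sigma)\,v(y,\sigma),\qquad\sigma=\omega(y)\tau .
\end{equation}
Its trace is also $\phi$. In this section, double integrals are taken with respect to $dS\,d\sigma$.

\subsection{A sum of squares}
Define
\begin{equation}\label{eq:k}
\begin{aligned}
\fk(v)&=\iint f^2\Bigl(\omega|\partial_\sigma v|^2+\omega^{-1}|\Pi v|^2-2p\,\Re\bigl(\overline{\partial_\sigma v}\,Xv\bigr)\Bigr)\\
&=\iint\frac{f^2}\omega\Bigl(|\omega\partial_\sigma v-pXv|^2+|\Pi v|^2-p^2|Xv|^2\Bigr),
\end{aligned}
\end{equation}
and $\fr(v)=\iint\omega(1-|\eta|^2)(\sigma-\ha)^2f^2|v|^2\geq 0$. By Lemma~\ref{lem:1D} and $|\eta|\le1$,
\begin{equation}\label{eq:coerc}
c\iint\frac{f^2}{(1+\sigma)^2}\bigl(|\partial_\sigma v|^2+|\Pi v|^2\bigr)\le\fk(v)\le C\|u\|_*^2 .
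\end{equation}

\begin{proposition}\label{prop:identity}
There is $V\in C^\infty(\Sigma)$, given by \eqref{eq:V} when $n=2$, such that for all $u\in\cV$
\begin{equation}\label{eq:identity}
q_h(u)=\int_\Sigma(\ha\omega+hV)|\phi|^2+\fk(v)-\fr(v)+\cO\bigl(h\|u\|_*\fk(v)^{1/2}+h^2\|u\|_*^2\bigr).
\end{equation}
In particular, if $|\beta|\le\theta$ on the support of $u$, then
\begin{equation}\label{eq:rough}
-C(h+\theta^2)\|u\|_*^2\le q(u)-\int_\Sigma\ha\omega|\phi|^2-\fk(v)\le Ch\|u\|_*^2 .
\end{equation}
\end{proposition}

\begin{proof}
We may suppose that $u$ is smooth with bounded support. Write $\tilde u=fv$. By \eqref{eq:coerc} and the exponential weight in $\|u\|_*$, we have for every $k$
\begin{equation}\label{eq:CS}
\iint(1+\sigma)^k\bigl(|\tilde u|+|\partial_\sigma\tilde u|+|\Pi\tilde u|\bigr)\,f\bigl(|\partial_\sigma v|+|\Pi v|\bigr)\le C_k\|u\|_*\fk(v)^{1/2}.
\end{equation}

\noindent{\bf Step 1. Change of variable.}
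We have
\[
(P-\tau N)u=\bigl(\Pi-(\sigma-\ha)\omega\eta\bigr)\tilde u-ih\sigma\,\partial_\sigma\tilde u\;d\log\omega .
\]
Therefore $q_h(u)=\tilde q+h\iint F(\tilde u,\partial_\sigma\tilde u,\Pi\tilde u)+\cO(h^2\|u\|_*^2)$, where
\[
\tilde q=\iint\Bigl(\omega|\partial_\sigma\tilde u|^2+\omega^{-1}\bigl|(\Pi-(\sigma-\ha)\omega\eta)\tilde u\bigr|^2\Bigr).
\]
The Hermitian form $F$ collects $q_1$ and the cross term containing $d\log\omega$. Its coefficients are smooth in $y$ and polynomial in $\sigma$.

\medskip\noindent{\bf Step 2. The main part.}
By \eqref{eq:f}, $\int(|\partial_\sigma\tilde u|^2+(\sigma-\ha)^2|\tilde u|^2)d\sigma=\ha|\phi|^2+\int f^2|\partial_\sigma v|^2d\sigma$. Expanding the square and using \eqref{eq:p}, we get
\[
\tilde q=\int_\Sigma\ha\omega|\phi|^2+\iint f^2\bigl(\omega|\partial_\sigma v|^2+\omega^{-1}|\Pi v|^2\bigr)+\iint(pf^2)'\,\Re(\bar v\,Xv)-\fr(v).
\]
We integrate the last double integral by parts in $\sigma$. There is no boundary term, since $p(0)=0$. The operator $X^*-X$ is multiplication by $-ih\operatorname{div}\eta$, so by \eqref{eq:CS} the result is
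\[
-2\iint pf^2\,\Re\bigl(\overline{\partial_\sigma v}\,Xv\bigr)+\cO\bigl(h\|u\|_*\fk(v)^{1/2}\bigr).
\]

\noindent{\bf Step 3. The term of order $h$.}
Since $(\tilde u,\partial_\sigma\tilde u,\Pi\tilde u)=v\,(f,f',0)+f\,(0,\partial_\sigma v,\Pi v)$, the estimate \eqref{eq:CS} shows that
\[
\iint F(\tilde u,\partial_\sigma\tilde u,\Pi\tilde u)=\iint F(f,f',0)\,|v|^2+\cO\bigl(\|u\|_*\fk(v)^{1/2}\bigr).
\]
Write $|v|^2=|\phi|^2+\int_0^\sigma\partial_\sigma|v|^2$ and use Fubini's theorem, \eqref{eq:tail} and \eqref{eq:CS}. This allows us to replace $|v|^2$ by $|\phi|^2$, with an error of the same size. So \eqref{eq:identity} holds with $V=\int_0^\infty F(f,f',0)\,d\sigma$.

The term containing $d\log\omega$ does not contribute to $V$, because it is the real part of an imaginary number. For $n=2$, \eqref{eq:q1} then gives
\[
V=-\kappa\int\sigma pf^2+(\partial_t\log|B|-\kappa)\int\sigma^2(\sigma-\ha)f^2=-I\,(2\kappa+\partial_\nu\log|B|),
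\]
which is \eqref{eq:V} by Lemma~\ref{lem:1D}.
\end{proof}

\subsection{Comparison with a magnetic Laplacian}
The effective operator in $L^2(\Sigma)$ is
\[
K=\Pi^*G\,\Pi,\qquad G(\xi)=\omega^{-1}\bigl(a|\xi|^2-(a-\ha)|\eta\cdot\xi|^2\bigr).
\]
It is elliptic, since $a>\ha$ and $|\eta|\le1$. For $\psi\in H^2(\Sigma)$ we set
\[
[\psi]=\|\Pi^2\psi\|+h\|\Pi\psi\|,\qquad\cE\psi=\psi+(w(\sigma)-\ha)\,\omega^{-1}X\psi ,
\]
where $\|\Pi^2\psi\|$ is the sum of the norms of all $\Pi_k\Pi_l\psi$ over a fixed finite atlas. The function $u$ which corresponds to $v=\cE\psi$ in \eqref{eq:uv} has trace $\psi$, and
\begin{equation}\label{eq:liftnorm}
\|u\|_*\le C\bigl(\|\psi\|+\|\Pi\psi\|+[\psi]\bigr).
\end{equation}

\begin{proposition}\label{prop:compare}
Let $U\ge0$ be bounded on $\Sigma$. Put $T=K+U$ and $\ft(v)=\fk(v)+\int_\Sigma U|\phi|^2$. With $C$ independent of $U$, the following holds.
\begin{enumerate}[\rm(i)]
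\item For $\psi\in H^2(\Sigma)$, we have $\ft(\cE\psi)^{1/2}\le\langle T\psi,\psi\rangle^{1/2}+C[\psi]$.
\item Suppose that $T$ is invertible and that $[\psi]\le C_1\|T\psi\|$ for all $\psi$. Let $u\in\cV$ have its trace in the spectral subspace of $T$ for $[E,\infty)$, where $E>0$. Then
\[
\ft(v)\ge\bigl(E-CC_1E^{3/2}\bigr)\|\phi\|^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that the associated sesquilinear form satisfies
\begin{equation}\label{eq:key}
|\ft(\cE\psi,v)-\langle T\psi,\phi\rangle|=|\fk(\cE\psi,v)-\langle K\psi,\phi\rangle|\le C[\psi]\,\fk(v)^{1/2}.
\end{equation}
We have $\omega\,\partial_\sigma\cE\psi=pX\psi$ and $\Pi\cE\psi=\Pi\psi+(w-\ha)\Pi(\omega^{-1}X\psi)$. Insert this in the second expression of \eqref{eq:k}. By \eqref{eq:coerc}, the terms containing $\Pi(\omega^{-1}X\psi)$ are $\cO([\psi]\fk(v)^{1/2})$. What remains is
\[
\iint\frac{f^2}{\omega}\bigl(\Pi\psi\cdot\overline{\Pi v}-p^2X\psi\,\overline{Xv}\bigr)=\iint f^2\bigl(L_1\psi-p^2L_2\psi\bigr)\bar v,
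\]
where $L_1=\Pi^*\omega^{-1}\Pi$, $L_2=X^*\omega^{-1}X$, and $\|L_k\psi\|\le C[\psi]$. Write $v=\phi+\int_0^\sigma\partial_\sigma v$. By Lemma~\ref{lem:1D}, the contribution of $\phi$ is $\langle aL_1\psi-(a-\ha)L_2\psi,\phi\rangle=\langle K\psi,\phi\rangle$. By \eqref{eq:tail} and \eqref{eq:coerc}, the rest is at most
\[
C\iint f^2(|L_1\psi|+|L_2\psi|)\,|\partial_\sigma v|\le C[\psi]\,\fk(v)^{1/2}.
\]
This proves \eqref{eq:key}. Taking $v=\cE\psi$ and using $\fk\le\ft$, we get (i).

For (ii), let $\|\phi\|=1$ and $\psi=T^{-1}\phi$. Then $[\psi]\le C_1$ and $\langle T\psi,\psi\rangle\le E^{-1}$. By \eqref{eq:key}, the Cauchy--Schwarz inequality for $\ft$, and (i),
\[
1=\langle T\psi,\phi\rangle\le\bigl(\ft(\cE\psi)^{1/2}+C[\psi]\bigr)\ft(v)^{1/2}\le\bigl(E^{-1/2}+2CC_1\bigr)\ft(v)^{1/2}.
\]
It remains to use $(1+x)^{-2}\ge1-2x$.
\end{proof}

\subsection{Maximal estimates}
We now check the hypothesis of Proposition~\ref{prop:compare}(ii). For $n=3$, in an oriented chart with $dS=dy$, the operators $\Pi_k$ are symmetric and
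\begin{equation}\label{eq:betah}
[\Pi_1,\Pi_2]=i\beta_h,\qquad\beta_h\,dS=d(A_0+h\ha\omega\eta),\qquad\beta_h=\beta+\cO(h)\ \text{ in }C^\infty .
\end{equation}

\begin{lemma}\label{lem:max}
\begin{enumerate}[\rm(i)]
\item Let $n=2$, let $U\ge0$ be smooth, and put $z=C_2(h\|U\|_{C^2}^{1/2}+h^2)$, with $C_2\ge1$ large enough. Then $[\psi]\le C\|(K+U+z)\psi\|$.
\item Let $n=3$. Then $[\psi]\le C\|(K+h^{2/3})\psi\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Here $G=\ha/\omega$, and
\[
\|(K+U+z)\psi\|^2=\|K\psi\|^2+\|(U+z)\psi\|^2+2\int(U+z)G|\Pi\psi|^2-h^2\int(GU')'|\psi|^2 .
\]
By the choice of $z$, this is at least $\|K\psi\|^2+ch^2\|\Pi\psi\|^2\geq c[\psi]^2$.

(ii) Let $M=\|(K+h^{2/3})\psi\|$. Then $\|K\psi\|\le M$, $\|\psi\|\le h^{-2/3}M$ and $\|\Pi\psi\|\le Ch^{-1/3}M$. In particular $h\|\Pi\psi\|\|\psi\|\le CM^2$. Multiplication of $\psi$ by a fixed cut-off increases $M$ at most by a constant factor. So we may assume that $\psi$ is smooth and supported in a chart as in \eqref{eq:betah}. Integrating by parts in $\langle[\Pi_1,\Pi_2]\psi,\beta_h\psi\rangle$ and in $\langle K\psi,|\beta_h|\psi\rangle$, we find
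\[
\|\beta_h\psi\|^2\le C\int|\beta_h||\Pi\psi|^2+CM^2,\qquad\int|\beta_h||\Pi\psi|^2\le CM\|\beta_h\psi\|+CM^2 .
\]
Both left-hand sides are therefore $\cO(M^2)$. Next, we write $K\Pi_k=\Pi_kK+[K,\Pi_k]$ and obtain
\[
c\|\Pi^2\psi\|^2\le\sum_k\langle K\Pi_k\psi,\Pi_k\psi\rangle\le C\bigl(\|K\psi\|+\|\beta_h\psi\|+h\|\Pi\psi\|\bigr)\|\Pi^2\psi\|+C\int|\beta_h||\Pi\psi|^2 .
\]
Hence $\|\Pi^2\psi\|\le CM$.
\end{proof}

\section{The case of dimension 2}\label{sec:2D}

\subsection{Reduction to the boundary}
Let $W=\ha\omega+hV$ and $U=W-\min W$. Let $\varepsilon_j$ be the $j$-th eigenvalue of $K+U$, and let $z$ be as in Lemma~\ref{lem:max}(i). On any proper arc of $\Sigma$, the operator $K$ is gauge equivalent to $-h^2\partial_s(\ha/\omega)\partial_s$. Using $j$ disjoint bump functions in an arc of length $chz^{-1/2}$ around a zero of $U$, we see that $0\le\varepsilon_j\le Cz$.

\begin{proposition}\label{prop:2D}
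We have $|h\lambda_j(b)-\min W-\varepsilon_j|\le C\bigl(z^{3/2}+h\varepsilon_j^{1/2}+h^2\bigr)$.
\end{proposition}

\begin{proof}
Let $\ft(v)=\fk(v)+\int_\Sigma U|\phi|^2$. Since $\fr=0$, Proposition~\ref{prop:identity} gives, when $\|\phi\|=1$ and $\|u\|_*\le C$,
\begin{equation}\label{eq:2Did}
q_h(u)=\min W+\ft(v)+\cO\bigl(h\,\ft(v)^{1/2}+h^2\bigr).
\end{equation}

Let $\psi$ be a normalized combination of the first $j$ eigenfunctions of $K+U$. Lemma~\ref{lem:max} gives $[\psi]\le Cz$, and Proposition~\ref{prop:compare}(i) gives $\ft(\cE\psi)^{1/2}\le\varepsilon_j^{1/2}+Cz$. As $z=\cO(h)$, the upper bound follows from \eqref{eq:liftnorm}, \eqref{eq:2Did} and Proposition~\ref{prop:collar}(i).

For the lower bound, choose a normalized combination $\phi$ of the first $j$ eigenfunctions of $\Lambda_{bA}$ which is orthogonal to the first $j-1$ eigenfunctions of $K+U$. Take $u$ as in Proposition~\ref{prop:collar}(ii). Proposition~\ref{prop:compare}(ii), with the potential $U+z$ and $E=\varepsilon_j+z$, gives $\ft(v)\ge\varepsilon_j-Cz^{3/2}$. If $\ft(v)\le\varepsilon_j$, we conclude at once from \eqref{eq:2Did}. Otherwise we use that $x-Chx^{1/2}\ge\varepsilon_j-Ch\varepsilon_j^{1/2}-C^2h^2$ for $x\ge\varepsilon_j$.
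\end{proof}

\subsection{Proof of Theorem~\ref{thm:2D}}
(i) Since $z=\cO(h)$, Proposition~\ref{prop:2D} shows that $\lambda_j(b)-E_0b^{1/2}$ differs by $\cO(h^{1/2})$ from the $j$-th eigenvalue of
\[
\mathcal L=h^{-1}(K+\ha\omega-E_0)+V .
\]
Rescale $s$ by $h^{1/2}$ around a point $x\in\cM$. The coefficients of $\mathcal L$ then converge, locally uniformly, to those of $-\frac{\ha}{\omega(x)}\partial_s^2+\frac12\ha\omega''(x)s^2+V(x)$. The min-max values of this operator are the levels \eqref{eq:levels}, also when $\omega''(x)=0$. Compactly supported trial functions around finitely many points of $\cM$ therefore give the upper bound $v_j+o(1)$.

Now let $E<v_j$. Every point of the compact set $\cM_E=\cM\cap\{V\le E\}$ is a non-degenerate minimum of $\omega$, for otherwise infinitely many levels would be at most $E$. So $\cM_E$ is finite. Outside any fixed neighborhood of $\cM_E$, the potential of $\mathcal L$ is at least $E$ for small $h$. We use a fixed partition of unity, which costs $\cO(h)$, and the harmonic approximation \cite{Si} at each point of $\cM_E$. Fewer than $j$ levels are at most $E$, so the $j$-th eigenvalue of $\mathcal L$ is at least $E-o(1)$.

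(ii) Here $U=h(V-\min V)$, so $z=\cO(h^{3/2})$ and $z^{3/2}=\cO(h^2)$. Thus
\begin{equation}\label{eq:2Dconst}
h\lambda_j(b)=\ha+h\min V+\varepsilon_j+\cO\bigl(h\varepsilon_j^{1/2}+h^2\bigr),\qquad0\le\varepsilon_j\le Ch^{3/2},
\end{equation}
which implies both inequalities.

(iii) We localize near $s=0$, at a cost $\cO(h^2)$, and compare $V-V(0)$ with $(1\pm\delta)c_0s^{2m}$ for arbitrary $\delta>0$. By scaling, $\varepsilon_j\sim(\ha^mc_0)^{\frac1{m+1}}\zeta_j\,h^{\frac{2m+1}{m+1}}$. Since $h^2=o(\varepsilon_j)$, the error in \eqref{eq:2Dconst} is $o(\varepsilon_j)$. \qed

\section{Upper bounds in three dimensions}\label{sec:3Dub}

In this section and the next one, $n=3$ and $U=\ha\omega-E_0$. This function may change sign. Unless stated otherwise, charts are oriented and satisfy $dS=dy$. At the points of $\Gamma$ we then have
\begin{equation}\label{eq:GGamma}
\det G=\ha a\,\omega^{-2},\qquad G(d\beta)=\omega^{-1}\bigl(a(\partial_\parallel\beta)^2+\ha(\partial_\perp\beta)^2\bigr).
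\end{equation}

\subsection{The case of the half-space}
\begin{lemma}\label{lem:half}
The function $e$ is continuous, and uniformly on $\Sigma$,
\begin{equation}\label{eq:e}
e=\ha\omega+\sqrt{\ha a}\;\omega^{-1}|\beta|+\cO(|\beta|^{3/2}).
\end{equation}
\end{lemma}

\begin{proof}
The function $e$ is bounded and equals $\ha\omega$ on $\Gamma$, so it suffices to prove \eqref{eq:e} for small $\beta\ne0$. We repeat Section~\ref{sec:eff} for the half-space form. That is, we take $\Sigma=\R^2$, $h=1$, constant $N$ and $\beta$, and we use $|N|^{1/2}$ in place of $\omega$. Then $|\eta|=1$ and $\fr=0$. All the terms produced by derivatives of the coefficients disappear. Thus $q(u)=\ha|N|^{1/2}\|\phi\|^2+\fk(v)$ exactly, Proposition~\ref{prop:compare} holds with $[\psi]=\|\Pi^2\psi\|$, and the proof of Lemma~\ref{lem:max}(ii) gives $[\psi]\le C\|K\psi\|$.

Now $K$ is a Landau Hamiltonian, with lowest eigenvalue $E=\sqrt{\ha a}\,|N|^{-1/2}|\beta|$. Apply Proposition~\ref{prop:compare}(i) to a ground state and (ii) to an arbitrary $u$, with zero potential. We obtain $e=\ha|N|^{1/2}+E+\cO(E^{3/2})$. This is \eqref{eq:e}, because $|N|^{1/2}=\omega+\cO(\beta^2)$.

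Continuity at the points of $\Gamma$ follows. Consider next a constant field transversal to the boundary. Every nearby constant field is its pull-back by a linear map which preserves the half-space and is close to the identity: a shear matches the kernels, and a dilation matches the restrictions to the boundary. Such a map changes the Rayleigh quotient by a factor close to $1$.
\end{proof}

\subsection{The model at a point of tangency}\label{sec:blow}
Consider, along a sequence $h\to0$, points $x_h\to x$ such that $h^{-2/3}\beta(x_h)\to\beta_0$ and $h^{-2/3}U(x_h)\to U_0$, with finite limits. Then $\beta(x)=U(x)=0$, so $x\in\cM\cap\Gamma$. Conversely, for $x\in\cM\cap\Gamma$ we can take $x_h=x$. Put $y=x_h+h^{2/3}Y$. As smooth functions of $Y$, locally,
\[
h^{-2/3}\beta_h\to\beta_*=\beta_0+d\beta(x)Y,\qquad h^{-2/3}U\to U_*=U_0+dU(x)Y .
\]
In the Poincar\'e gauge centered at $x_h$, we have $h^{-1/3}\Pi=-id_Y-\mathcal A_h$, where $\mathcal A_h\to A_*$ in $C^1_{\rm loc}$ and $dA_*=\beta_*\,dY_1\wedge dY_2$. So the coefficients of $h^{-2/3}(K+U)$ converge, locally uniformly, to those of
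\[
T_*=\Pi_*^*\,G(x)\,\Pi_*+U_*,\qquad\Pi_*=-id-A_* .
\]

\begin{lemma}\label{lem:model}
The relation \eqref{eq:mu} holds at $x$. Moreover $\inf\operatorname{sp}T_*\ge\gamma(x)$, with equality if $x_h=x$.
\end{lemma}

\begin{proof}
We pass to the limit in $h^{-2/3}(e(y)-E_0)\ge0$. By \eqref{eq:e} and \eqref{eq:GGamma},
\[
U_*+\sqrt{\det G(x)}\,|\beta_*|\ge0\quad\text{on }\R^2 .
\]
If $d\beta(x)=0$, the affine function $U_*$ is bounded below, so $dU(x)=0$. Then $\inf\operatorname{sp}T_*=U_0+\sqrt{\det G(x)}\,|\beta_0|\ge0=\gamma(x)$.

If $d\beta(x)\neq0$, then $U_*$ is non-negative, hence constant, on the line $\beta_*=0$. Thus $U_*=\mu\sqrt{\det G(x)}\,\beta_*+c_*$ with $c_*\ge0$. Letting $\beta_*\to\pm\infty$, we get $|\mu|\le1$. Since $dU=\ha\,d|B|/(2\omega)$, this is \eqref{eq:mu}. By Lemma~\ref{lem:Mont} and \eqref{eq:GGamma}, $\inf\operatorname{sp}T_*=\gamma(x)+c_*$.

When $x_h=x$, the numbers $\beta_0$, $U_0$ and $c_*$ vanish.
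\end{proof}

\subsection{General fields}
\begin{proposition}\label{prop:3Dub}
We have $h\lambda_j(b)\le E_0+(E_1+o(1))h^{2/3}$. If $\cM\not\subset\Gamma$, then $h\lambda_j(b)\le E_0+Ch$.
\end{proposition}

\begin{proof}
If $x\in\cM\setminus\Gamma$, then $dA_0$ is an area form near $x$, and it has a constant coefficient in a suitable chart (in which $dS$ need not be $dy$). Proposition~\ref{prop:ub} applies, and $E_1=0$ in this case.

Let $x\in\cM\cap\Gamma$, $x_h=x$ and $\delta>0$. The operator $T_*$ commutes with the magnetic translations along a line. Hence there are $j$ normalized functions in $C_c^\infty(\R^2)$, with disjoint supports, whose energy for $T_*$ is less than $\gamma(x)+\delta$. Undoing the scaling and the change of gauge, we obtain normalized functions $\psi$ on $\Sigma$ such that, for small $h$,
\[
\langle(K+U)\psi,\psi\rangle\le(\gamma(x)+\delta)h^{2/3},\qquad\|\Pi\psi\|=\cO(h^{1/3}),\qquad[\psi]=\cO(h^{2/3}).
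\]
Proposition~\ref{prop:compare}(i), with zero potential, gives $\fk(\cE\psi)\le\langle K\psi,\psi\rangle+\cO(h)$. By \eqref{eq:liftnorm} and \eqref{eq:rough}, the corresponding functions $u$ satisfy $\|u\|_*=\cO(1)$ and $q(u)\le E_0+(\gamma(x)+\delta)h^{2/3}+\cO(h)$. Their supports are disjoint, and $x$ and $\delta$ are arbitrary.
\end{proof}

\subsection{Fields of constant strength}
The next lemma is a version, adapted to $K$, of known estimates for a field which vanishes along a curve \cite{Mo,PK}.

\begin{lemma}\label{lem:K}
If $|B|=1$ on $\Sigma$, the $j$-th eigenvalue of $K$ is $E_1h^{2/3}+\cO(h)$.
\end{lemma}

\begin{proof}
Put $\ell=h^{1/2}$. Suppose first that $d\beta(x)=0$ for some $x\in\Gamma$, so that $E_1=0$. On the disk of radius $\ell$ around $x$ we have $\beta_h=\cO(h)$, and $\Pi=-ihd+\cO(\ell)$ in the Poincar\'e gauge. So $j$ disjoint bump functions in this disk have energy $\cO(h)$. As $K\geq0$, this case is settled.

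Suppose now that $d\beta\ne0$ on $\Gamma$. Near $x\in\Gamma$, choose coordinates $(r,s)$ with $r=\beta_h$ and $dS=dr\wedge ds$. They are smooth uniformly in $h$ and $x$, and the field of $\Pi$ is exactly $r\,dr\wedge ds$. Let $K_x$ be the operator obtained by freezing $G$ at $x$ in these coordinates. For functions supported within $\cO(\ell)$ of $x$, the forms of $K$ and $K_x$ agree up to a factor $1+\cO(\ell)$. By scaling, Lemma~\ref{lem:Mont} and \eqref{eq:GGamma},
\[
\inf\operatorname{sp}K_x=h^{2/3}(\gamma(x)+\cO(h)).
\]

For the lower bound, use a partition of unity by disks of radius $\ell$, which costs $\cO(h^2\ell^{-2})=\cO(h)$. On a disk where $|\beta_h|\ge\ell$, the commutator relation \eqref{eq:betah} gives $K\ge c\ell\geq E_1h^{2/3}$. Every other disk lies within $\cO(\ell)$ of a point of $\Gamma$, and there $K\ge E_1h^{2/3}-C\ell h^{2/3}$.

For the upper bound, take $x\in\Gamma$ with $\gamma(x)=E_1$. Let $\Psi$ be the generalized eigenfunction of $K_x$ given by Lemma~\ref{lem:Mont}. Its modulus is a rapidly decreasing function of $h^{-2/3}r$. For a real cut-off $\zeta$,
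\[
\langle(K_x-\inf\operatorname{sp}K_x)\,\zeta\Psi,\zeta\Psi\rangle=h^2\int G(x)(d\zeta)\,|\Psi|^2 .
\]
We take $j$ disjoint cut-offs at scale $\ell$, centered on $r=0$ within $\cO(\ell)$ of $x$. The right-hand side is then $\cO(h)\|\zeta\Psi\|^2$.
\end{proof}

\begin{corollary}\label{cor:3Dub}
If $|B|=1$ on $\Sigma$, then $h\lambda_j(b)\le\ha+E_1h^{2/3}+Ch$.
\end{corollary}

\begin{proof}
Let $\psi$ be a normalized combination of the first $j$ eigenfunctions of $K$. By Lemmas~\ref{lem:K} and~\ref{lem:max}, $[\psi]\le Ch^{2/3}$. Proposition~\ref{prop:compare}(i) then gives $\fk(\cE\psi)\le E_1h^{2/3}+Ch$. We conclude with \eqref{eq:liftnorm}, the upper bound in \eqref{eq:rough}, and Proposition~\ref{prop:collar}(i).
\end{proof}

\section{Lower bounds in three dimensions}\label{sec:3Dlb}

\subsection{Away from the points of tangency}
For $0<\theta\le\max|\beta|$, put
\[
g(\theta)=\inf\{e(x)-E_0:\ \theta/2\le|\beta(x)|\le5\theta\}\ge0 .
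\]

\begin{proposition}\label{prop:Garding}
There are constants $R_0$ and $C$ such that, if $\theta\ge R_0h^{2/3}$ and $u\in\cV$ is supported in $\{\theta\le|\beta|\le4\theta\}$, then
\[
q(u)\ge\bigl(E_0+\tfrac12g(\theta)-Ch\theta^{-1/2}\bigr)\|\phi\|^2-Ch\|u\|_*^2 .
\]
\end{proposition}

\begin{proof}
{\bf Step 1. The charts.}
We cover $\Sigma$ by finitely many charts with $dS=dy$, of two kinds. In those of the first kind, $|\beta|\ge c$. In those of the second kind, $N$ is a non-zero multiple of $dy_1$. The latter exist near $\Gamma$: take $y_1$ constant along the kernel of $N$, and then adjust $y_2$. By \eqref{eq:IMS}, we may assume that $u$ is supported over a fixed compact part of one chart. Put
\[
\ell=h^{1/2}\theta^{1/4},\qquad\delta=\ell^2\theta^{-2}=h\theta^{-3/2}\le R_0^{-3/2}.
\]
Notice that $h^2\ell^{-2}=\delta\theta=h\theta^{-1/2}$ and $\delta\theta^2=\ell^2\le Ch$.

\medskip\noindent{\bf Step 2. Straightening the field.}
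Let $\chi_x$ be as in Section~\ref{sec:nD}, and suppose that $\chi_xu\ne0$. If $R_0$ is large, then $\theta/2\le|\beta|\le5\theta$ on the disk $|y-x|\le\ell$. On this disk we use the new coordinates
\[
y_1'=y_1,\qquad y_2'=\frac1{\beta(x)}\int_{x_2}^{y_2}\beta(y_1,s)\,ds .
\]
Their Jacobian is $J=\beta(y)/\beta(x)\in[\frac1{10},10]$, and $dA_0=\beta(x)\,dy_1'\wedge dy_2'$. A covector with components $\xi$ in the old coordinates has the new components
\[
L\xi=\xi+\frac{\xi_2}{\beta(y)}\,r(x,y),\qquad r(x,y)=\Bigl(-\int_{x_2}^{y_2}\partial_1\beta(y_1,s)\,ds,\ \beta(x)-\beta(y)\Bigr).
\]
The function $r$ is smooth, does not depend on $\theta$, and vanishes for $x=y$.

We apply the definition of $e(x)$, in the coordinates $y'$, to $\zeta u$ with $\zeta=\chi_xJ^{-1/2}$. This gives
\[
e(x)\|\chi_x\phi\|^2\le\iint\Bigl(|\partial_\tau(\zeta u)|^2+\bigl|LP(\zeta u)-\tau N(x)\zeta u\bigr|_x^2\Bigr)J\,dy\,d\tau .
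\]
Now use \eqref{eq:cut} with $S(\xi)=J|L\xi|_x^2$. The form $S$ is bounded and its $y$-derivatives are $\cO(\theta^{-1})=\cO(\ell^{-1})$. The derivatives of order $k\le2$ of $\zeta$ are $\cO(\ell^{-1-k})$. After integration in $x$, we obtain
\begin{multline*}
(E_0+g(\theta))\|\phi\|^2\\
\le\iiint\chi_x(y)^2\bigl(|\partial_\tau u|^2+|LPu-\tau N(x)u|_x^2\bigr)dx\,dy\,d\tau+Ch^2\ell^{-2}\|u\|^2 .
\end{multline*}

\noindent{\bf Step 3. Averaging.}
Fix $(y,\tau)$ and put $\xi=Pu(y,\tau)$. Then
\[
|L\xi-\tau N(x)u|_x^2=|\xi-\tau N(x)u|_x^2+\frac2{\beta(y)}\Re\Bigl(\bar\xi_2\,\bigl\langle\xi-\tau N(x)u,r(x,y)\bigr\rangle_x\Bigr)+\frac{|\xi_2|^2|r(x,y)|_x^2}{\beta(y)^2}.
\]
The small denominator $\beta(y)$ does not depend on $x$. By \eqref{eq:moments}, averaging in $x$ replaces a smooth function of $x$ by its value at $y$, up to $\cO(\ell^2)$. So the average is at most
\[
|\xi-\tau N(y)u|_y^2+C\ell^2\bigl(|\xi|+\tau|u|+\theta^{-1}|\xi_2|\bigr)^2 .
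\]
With $D=q(u)-E_0\|\phi\|^2$, we have proved that
\begin{equation}\label{eq:G1}
g(\theta)\|\phi\|^2\le D+C\delta\|P_2u\|^2+C\delta\theta\|u\|^2+Ch\|u\|_*^2 .
\end{equation}

\noindent{\bf Step 4. Finishing the proof.}
We claim that, for some constant $C'\ge0$,
\begin{equation}\label{eq:G2}
\|P_2u\|^2\le C'D+C\theta\|\phi\|^2+C(h+\theta^2)\|u\|_*^2 .
\end{equation}
In a chart of the first kind we have $\theta\ge c/4$, and \eqref{eq:G2} holds with $C'=0$. In a chart of the second kind, $\eta$ annihilates $\partial_{y_2}$. Hence $P_2=\Pi_2$ and $|\Pi v|^2-p^2|Xv|^2\ge c|\Pi_2v|^2$, so \eqref{eq:k} gives $\|P_2u\|^2\le C'\fk(v)+Ch^2\|u\|_*^2$. By \eqref{eq:e}, $\ha\omega\ge E_0-C\theta$ on the support of $u$. Now \eqref{eq:G2} follows from \eqref{eq:rough}.

Insert \eqref{eq:G2} and Proposition~\ref{prop:collar}(iii) in \eqref{eq:G1}. We get
\[
g(\theta)\|\phi\|^2\le(1+\delta')D+C\delta\theta\|\phi\|^2+Ch\|u\|_*^2,
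\]
where $0\le\delta'\le C\delta\le1$ if $R_0$ is large. It remains to divide by $1+\delta'$.
\end{proof}

\begin{lemma}\label{lem:gap}
If $E_1>0$, or if $|B|=1$ on $\Sigma$, then $e\ge E_0+c|\beta|$ on $\Sigma$. In particular $g(\theta)\ge c\theta/2$.
\end{lemma}

\begin{proof}
Since $e$ is continuous, it suffices to argue near each point $x\in\cM$. If $|B|=1$ on $\Sigma$, then $\cM=\Gamma$ and we use \eqref{eq:e}. If $E_1>0$, then $x\in\Gamma$, $d\beta(x)\ne0$, and $|\mu(x)|<1$ by Lemma~\ref{lem:Mont}. Choose any coordinates $(r,s)$ near $x$ with $r=\sqrt{\ha a}\,\beta/\omega$. On $r=0$ we have $U=e-E_0\ge0$, and $\partial_rU(x)=\mu(x)$ by \eqref{eq:mu}. So $U\ge-\frac12(1+|\mu(x)|)|r|$ near $x$. By \eqref{eq:e}, $e-E_0=U+|r|+\cO(|r|^{3/2})\ge c|r|$.
\end{proof}

\subsection{Near the points of tangency}
\begin{proposition}\label{prop:near}
Fix a large $R$ and put $\theta=Rh^{2/3}$. If $u\in\cV$ is supported in $Z=\{|\beta|\le2\theta\}$, then
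\[
q(u)\ge\Bigl(E_0+\bigl(E_1-CR^{-2}-o(1)\bigr)h^{2/3}\Bigr)\|\phi\|^2-Ch\|u\|_*^2 .
\]
Here $C$ does not depend on $R$, and the term $o(1)$ does not depend on $u$.
\end{proposition}

\begin{proof}
By \eqref{eq:e}, $U\ge-C\theta$ on $Z$. Let $z=C_3\theta$, where $C_3$ is a large constant independent of $R$. Define $U_h=\min(U,z/2)$ on $Z$, and $U_h=z/2$ elsewhere. Then $|U_h|\le z/2$.

\medskip\noindent{\bf Step 1. The boundary operator.}
We show that
\begin{equation}\label{eq:KU}
K+U_h\ge\bigl(E_1-CR^{-2}-o(1)\bigr)h^{2/3}.
\end{equation}
A partition of unity by disks of radius $\theta$ costs $Ch^2\theta^{-2}=CR^{-2}h^{2/3}$. If $U_h\ge z/4$ on a disk, there is nothing to prove, since $z/4\ge E_1h^{2/3}$. Otherwise the disk contains a point $x_h\in Z$ with $-z/2\le U(x_h)<z/4$. As $C_3$ is large, we have $U\le z/2$, and hence $U_h\ge U$, on the whole disk.

Along any sequence of such disks with $h\to0$, we can extract a subsequence as in Subsection~\ref{sec:blow}. The rescaled disks stay in a bounded set, on which the coefficients converge uniformly. By Lemma~\ref{lem:model}, the lowest Dirichlet eigenvalue of $K+U$ on the disk is at least $(E_1-o(1))h^{2/3}$. This proves \eqref{eq:KU}.

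\medskip\noindent{\bf Step 2. Back to $q$.}
We have $\|U_h\psi\|\le\frac12\|(K+z)\psi\|$. So Lemma~\ref{lem:max}(ii) gives $[\psi]\le C\|(K+U_h+z)\psi\|$. We apply Proposition~\ref{prop:compare}(ii) with the potential $U_h+z$, and with $E$ equal to $z$ plus the right-hand side of \eqref{eq:KU}. Since $E^{3/2}=o(h^{2/3})$ and $U\ge U_h$ on $Z$,
\[
\fk(v)+\int_\Sigma U|\phi|^2\ge\bigl(E_1-CR^{-2}-o(1)\bigr)h^{2/3}\|\phi\|^2 .
\]
We conclude with \eqref{eq:rough}, because $\theta^2\le h$ for small $h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:3D}}
The upper bounds are Proposition~\ref{prop:3Dub} and Corollary~\ref{cor:3Dub}; a constant value of $|B|$ on $\Sigma$ is reduced to $1$ by rescaling $b$. It remains to bound $\lambda_1(b)$ from below.

Apply Proposition~\ref{prop:collar}(ii) to a normalized ground state of $\Lambda_{bA}$. Given $\theta\ge R_0h^{2/3}$, put $\theta_k=2^{k-1}\theta$. Choose a partition $\sum_{k\ge0}\chi_k^2=1$ by functions of $\beta$, with $\sum|d\chi_k|^2\le C\theta^{-2}$, such that $\chi_0$ is supported in $\{|\beta|\le2\theta\}$ and $\chi_k$ in $\{\theta_k\le|\beta|\le4\theta_k\}$ for $k\ge1$. Let $u_k=\chi_ku$, with trace $\phi_k$. By \eqref{eq:IMS},
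\begin{equation}\label{eq:final}
h\lambda_1(b)\ge\sum_kq(u_k)-Ch^2\theta^{-2}-Ch,\qquad\sum_k\|\phi_k\|^2=1,\qquad\sum_k\|u_k\|_*^2\le C .
\end{equation}

\noindent{\bf Case 1. General fields.}
Take $\theta=Rh^{2/3}$ with $R$ large. Then $\frac12g(\theta_k)\ge E_1h^{2/3}$ for $k\geq1$. This is trivial if $E_1=0$, and it follows from Lemma~\ref{lem:gap} otherwise. Propositions~\ref{prop:Garding} and~\ref{prop:near} give
\[
h\lambda_1(b)\ge E_0+\bigl(E_1-CR^{-1/2}-o(1)\bigr)h^{2/3}.
\]
We let $h\to0$ and then $R\to\infty$.

\medskip\noindent{\bf Case 2. $|B|=1$ on $\Sigma$.}
Take $\theta=h^{1/2}$. For $k\ge1$, Proposition~\ref{prop:Garding} and Lemma~\ref{lem:gap} give $q(u_k)\ge(\ha+ch^{1/2})\|\phi_k\|^2-Ch\|u_k\|_*^2$. For $k=0$, we apply Proposition~\ref{prop:compare}(ii) with the constant potential $h^{2/3}$. By Lemmas~\ref{lem:max} and~\ref{lem:K}, and then \eqref{eq:rough},
\[
q(u_0)\ge(\ha+E_1h^{2/3}-Ch)\|\phi_0\|^2-Ch\|u_0\|_*^2 .
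\]
Thus \eqref{eq:final} yields $h\lambda_1(b)\ge\ha+E_1h^{2/3}-Ch$.

\medskip\noindent{\bf Case 3. $\cM\cap\Gamma=\emptyset$.}
Take $\theta=h^{1/2}$ again. There is $c>0$ such that $U\ge0$ and $e\ge E_0+c$ wherever $|\beta|\le5c$. So for $k\geq1$ we have either $g(\theta_k)\ge c$ or $\theta_k\ge c$. By \eqref{eq:rough} for $k=0$ and Proposition~\ref{prop:Garding} for $k\ge1$, we get $q(u_k)\ge(E_0-Ch)\|\phi_k\|^2-Ch\|u_k\|_*^2$. Hence $h\lambda_1(b)\ge E_0-Ch$. \qed

\subsection{Optimality of the remainders}\label{sec:sharp}
We first complete the proof of Theorem~\ref{thm:nD}. For $n=3$, Corollary~\ref{cor:const} shows that the unit ball with a constant field is an example.

For $n\ge4$, write $x=(x',x'')\in\R^3\times\R^{n-3}$. Let $\Omega$ be obtained by rounding off the edge of $\{|x'|<1,\ |x''|<2\}$, in such a way that every non-empty slice $x''=\text{const}$ is a ball of radius between $1/2$ and $1$, the radius being $1$ for $|x''|\le1$. Take $A=\varrho(x'')\,x_1dx_2$, where $\varrho\ge1$ is smooth, $\varrho=1$ near $0$, and $\varrho$ equals a constant $\varrho_1$ for $|x''|\ge1$. At the boundary points with $x''=0$ and $x_3=0$ we have $e=\ha$, so $E_0\le\ha$.

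Split $Q=Q_1+Q_2$ according to $|x''|<1$ or $|x''|>1$. In $Q_1$ we drop the derivatives in $x''$ and apply the result for the ball to each slice. This gives
\[
Q_1(u)\ge(\ha b^{1/2}+cb^{1/6})\int_{\Sigma\cap\{|x''|<1\}}|u|^2 .
\]
In a three dimensional ball with a large constant field $b'$, the lowest magnetic Neumann eigenvalue is at least $cb'$ \cite{LP}. Hence $Q_2(u)\ge cb\varrho_1\|u\|^2$ on $\Omega_2=\Omega\cap\{|x''|>1\}$. By the trace inequality on $\Omega_2$ and the diamagnetic inequality,
\[
\int_{\partial\Omega_2}|u|^2\le C\bigl(\|u\|^2+\|u\|\,Q_2(u)^{1/2}\bigr)\le C(b\varrho_1)^{-1/2}Q_2(u),
\]
with $C$ independent of $\varrho_1$. For $\varrho_1$ large, we conclude that $\lambda_1(b)\ge E_0b^{1/2}+cb^{1/6}$. \qed

\medskip
Finally, let $n=3$ and $\vec H=(0,0,1)$, and suppose that $\Omega$ coincides with the cylinder $x_1^2+x_2^2<1$ in the slab $|x_3|<1$. Then $E_1=0$. Use as a trial function the harmonic extension of the ground state of the unit disk, multiplied by a fixed cut-off in $x_3$. The cut-off costs $\cO(b^{-1/2})$, since the proof of \eqref{eq:L2} applies to the whole disk when the field is constant. By \eqref{eq:HKN},
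\[
\lambda_1(b)\le\ha b^{1/2}-\tfrac13(1+\ha^2)+o(1).
\]
So the remainder in Corollary~\ref{cor:const} is not $o(1)$ in general.

\begin{thebibliography}{99}

\bibitem{AAHR} K. Abou Alfa, M. Aafarani, F. H\'erau, N. Raymond, \emph{Spectral asymptotics of the Neumann Laplacian with variable magnetic field on a smooth bounded domain in three dimensions}, arXiv:2306.17446.

\bibitem{CR} M. Correggi, N. Rougerie, \emph{On the Ginzburg--Landau functional in the surface superconductivity regime}, Comm. Math. Phys. 332 (2014); arXiv:1309.2268.

\bibitem{FMP} S. Fournais, J.-P. Miqueu, X.-B. Pan, \emph{Concentration behavior and lattice structure of surface superconductivity}, arXiv:1805.06010.

\bibitem{He} B. Helffer, \emph{The Montgomery model revisited}, Colloq. Math. 118 (2010), 391--400.

\bibitem{HK} B. Helffer, A. Kachmar, \emph{Helical magnetic fields and semi-classical asymptotics of the lowest eigenvalue}, arXiv:2204.09880.

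\bibitem{HKN} B. Helffer, A. Kachmar, F. Nicoleau, \emph{Asymptotics for the magnetic Dirichlet-to-Neumann eigenvalues in general domains}, arXiv:2501.00947.

\bibitem{HM} B. Helffer, A. Morame, \emph{Magnetic bottles for the Neumann problem: curvature effects in the case of dimension 3 (general case)}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 105--170.

\bibitem{HN} B. Helffer, F. Nicoleau, \emph{On the magnetic Dirichlet to Neumann operator on the disk -- strong diamagnetism and strong magnetic field limit}, arXiv:2411.15522.

\bibitem{HR} F. H\'erau, N. Raymond, \emph{Semiclassical spectral gaps of the 3D Neumann Laplacian with constant magnetic field}, arXiv:2203.06048.

\bibitem{LP} K. Lu, X.-B. Pan, \emph{Surface nucleation of superconductivity in 3-dimensions}, J. Differential Equations 168 (2000), 386--452.

\bibitem{Mo} R. Montgomery, \emph{Hearing the zero locus of a magnetic field}, Comm. Math. Phys. 168 (1995), 651--675.

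\bibitem{PK} X.-B. Pan, K.-H. Kwek, \emph{Schr\"odinger operators with non-degenerately vanishing magnetic fields in bounded domains}, Trans. Amer. Math. Soc. 354 (2002), 4201--4227.

\bibitem{Ra1} N. Raymond, \emph{Sharp asymptotics for the Neumann Laplacian with variable magnetic field: case of dimension 2}, Ann. Henri Poincar\'e 10 (2009), 95--122.

\bibitem{Ra2} N. Raymond, \emph{On the semi-classical 3D Neumann Laplacian with variable magnetic field}, arXiv:0905.3460.

\bibitem{Sh} Z. Shen, \emph{The magnetic Laplacian with a higher-order vanishing magnetic field in a bounded domain}, arXiv:2505.03690.

\bibitem{Si} B. Simon, \emph{Semiclassical analysis of low lying eigenvalues. I. Non-degenerate minima: asymptotic expansions}, Ann. Inst. H. Poincar\'e Sect. A 38 (1983), 295--308.

\end{thebibliography}

\end{document}
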